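\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boxb}{\Box_b}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Spectral multipliers on boundaries of finite type]{Spectral multipliers for the Kohn Laplacian \\ on boundaries of finite type in $\C^2$}
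\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\boxb$ be the Kohn Laplacian on the boundary of a pseudoconvex domain of finite type $m$ in $\C^2$.
We prove a Mihlin--H\"ormander multiplier theorem with the sharp index $3/2$, whatever the type, when the Levi form degenerates uniformly along transversal curves, as it does on complex ellipsoids.
We also show that no index serves for all domains of finite type: on an explicit real-analytic domain of type $m$, the critical index is at least $(m-11)/4$.
Both proofs are based on commutators with vector fields that preserve the complex tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

The boundary $M$ of a smoothly bounded pseudoconvex domain of finite type in $\C^2$ is the basic example of a compact CR manifold whose Levi form may vanish.
The tangential Cauchy--Riemann operator $\dbarb$ on $M$ is well understood; see, for instance, \cite{Ch1,FK,NRSW}.
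A choice of Hermitian metric and smooth positive measure on $M$ determines the Kohn Laplacian $\boxb=\dbarb^*\dbarb$.
In this paper it acts on functions.
It is nonnegative and self-adjoint on $L^2(M)$, and its kernel consists of the CR functions.
We write $m$ for the type of $M$, so that $m=2$ in the strongly pseudoconvex case.

Each bounded Borel function $F$ on $[0,\infty)$ defines a bounded operator $F(\boxb)$ on $L^2(M)$, and we ask how much smoothness of $F$ makes this operator bounded on $L^p(M)$.
Fix a nonzero $\eta\in C_c^\infty(0,\infty)$, and let $C^s(\R)$ be the H\"older--Zygmund space of order $s>0$.
The Mihlin--H\"ormander condition of order $s$ is
\begin{equation}\label{eq:MH}
\norm{F}_{(s)} := |F(0)|+\sup_{t>0}\norm{F(t\,\cdot\,)\,\eta}_{C^s(\R)}<\infty .
\end{equation}
The \emph{critical index} $\varsigma(\boxb)$ is the infimum of the $s$ for which \eqref{eq:MH} implies that $F(\boxb)$ is bounded on $L^p(M)$ for all $p\in(1,\infty)$.

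For subelliptic operators, the general methods give an index governed by the homogeneous dimension $Q$ \cite{Ch2,MaMe}, which may be much larger than the topological dimension $d$.
Hebisch \cite{He} and M\"uller and Stein \cite{MS} found that the sharp index on the Heisenberg groups is $d/2$.
The same value was later obtained for sub-Laplacians on $\mathrm{SU}(2)$ and on complex and quaternionic spheres \cite{CS,CKS,ACMM}.
For the Kohn Laplacian on the sphere in $\C^n$ it is due to Casarino, Cowling, Martini and Sikora \cite{CCMS} in the intermediate form degrees, and to Martini \cite{Ma} in the remaining ones.
Beyond step two, the index $d/2$ has been established for classes of Grushin operators \cite{DM} and, very recently, for the Engel group \cite{HY}.
Martini, M\"uller and Nicolussi Golo \cite{MMN} proved that the index of a sub-Laplacian is never below $d/2$, and asked whether their necessary conditions are essentially sufficient; see \cite{MM} for further history.

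On a boundary of type $m$ we have $d=3$ and $Q=m+2$.
The best theorem that we know of in this setting is that of Street \cite{St}, which assumes \eqref{eq:MH} with the Sobolev space $H^s(\R)$ in place of $C^s(\R)$ and requires $s>(Q+1)/2$.
Together with the lower bound in \cite{Ma}, it gives
\begin{equation}\label{eq:known}
\frac32\le\varsigma(\boxb)\le\frac{m+3}{2}.
\end{equation}
This leaves open whether the index $3/2$ of the sphere persists on weakly pseudoconvex boundaries, and even whether the index really depends on the type.
We answer both questions.

Our first theorem shows that a high type need not raise the index.
A curve in $M$ is \emph{transversal} if it is nowhere tangent to the complex tangent bundle.

\begin{theorem}\label{thm:A}
Suppose that the Levi form of $M$ vanishes only on finitely many disjoint smooth closed transversal curves, and that near each of them it is comparable to a power of the Euclidean distance from that curve.
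If $s>3/2$ and $F$ satisfies \eqref{eq:MH}, then $F(\boxb)$ is of weak type $(1,1)$ and bounded on $L^p(M)$ for $1<p<\infty$, with norms at most a multiple of $\norm{F}_{(s)}$.
Hence $\varsigma(\boxb)=3/2$, for every choice of metric and measure.
\end{theorem}

The theorem applies to the ellipsoids $|z_1|^{2a}+|z_2|^{2b}=1$ for all positive integers $a$ and $b$, since their Levi form is comparable to $|z_1|^{2a-2}|z_2|^{2b-2}$.
It also applies to the hypersurfaces $|z_1|^2+P(z_2)=1$, where $P$ is a homogeneous polynomial such that $P$ and $\Delta P$ are positive away from the origin.
No symmetry of $M$ is needed.

Our second theorem shows that the index $3/2$ fails in general, and that no other constant can replace it.
For even $m\ge4$, let
\begin{equation}\label{eq:worm}
\Omega_m=\bigl\{(z_1,z_2)\in\C^2 : z_1\ne0,\ |z_2-e^{i\log|z_1|}|^2+(\log|z_1|)^m<1\bigr\}.
\end{equation}
This is a bounded pseudoconvex domain with real-analytic boundary of type $m$.
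Its Levi form vanishes on a single circle, which is everywhere complex tangential.

\begin{theorem}\label{thm:B}
Equip $M=\partial\Omega_m$ with a metric and a measure that are invariant under rotations of $z_1$, for example the Euclidean ones.
If $1<p<\infty$ and
\[
0<s<\frac{m+1}{2}\,\Bigl|\frac1p-\frac12\Bigr|-3,
\]
then there is a function $F$ satisfying \eqref{eq:MH} for which $F(\boxb)$ is unbounded on $L^p(M)$.
In particular, $\varsigma(\boxb)\ge(m-11)/4$.
\end{theorem}

Thus $\varsigma(\boxb)>3/2$ on $\partial\Omega_m$ when $m\ge18$.
By \eqref{eq:known}, the largest index that occurs in type $m$ is comparable to $m$, so the linear growth in Street's theorem cannot be avoided.
We do not find the exact index of $\partial\Omega_m$, nor do we decide whether it exceeds $3/2$ when $m\le 16$.
By Sobolev embedding, Theorem~\ref{thm:A} holds under the $H^s$ form of \eqref{eq:MH} when $s>2$; we do not prove this for $3/2<s\le2$.

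In Theorem~\ref{thm:A}, following \cite{CCMS}, the index is lowered by a weighted Plancherel estimate.
On the sphere that estimate holds because multiplication by a coordinate function, which amounts to tensoring with the standard representation of $\mathrm{U}(n)$ or its dual, sends each irreducible space of eigenforms into a few neighbouring ones.
On a general boundary there is no group, and the eigenspaces are unknown.
Our weights, like the coordinate functions on the sphere, are the transversal components of vector fields that preserve the complex tangent bundle.
The commutator of such a field with $\dbarb$ contains only complex tangential derivatives, so the field moves spectral mass only a short way.
This fact takes the place of the Clebsch--Gordan coefficients.

For Theorem~\ref{thm:B} we use a commutator of the same kind that has a definite sign, in the manner of Mourre \cite{Mo}.
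It forces a solution of the Schr\"odinger equation that starts near the degenerate circle to lose most of its transversal frequency, and so to acquire a large $L^1$ norm.
The domain $\Omega_m$ is the worm of Diederich and Forn\ae ss \cite{DF} with its critical annulus shrunk to a circle.
The contrast between our two theorems recalls the theory of Sobolev regularity for the Bergman projection, where good vector fields give positive results \cite{BS} and the winding of the worm gives negative ones \cite{Ba}.

The paper is arranged as follows.
Section~\ref{s:abstract} contains a general multiplier criterion, and Section~\ref{s:kohn} collects known facts about $\boxb$ that verify all but one of its hypotheses.
In Sections~\ref{s:weights} and~\ref{s:plancherel} we construct the weights, prove the weighted estimate and deduce Theorem~\ref{thm:A}.
Theorem~\ref{thm:B} is proved in Section~\ref{s:worm}.
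Section~\ref{s:operator} supplies an operator inequality used in Section~\ref{s:weights}.

\section{A general multiplier criterion}\label{s:abstract}

In this section $M$ is a compact connected manifold with a smooth positive measure $\mu$, and $X_1,X_2$ are real vector fields satisfying H\"ormander's condition.
Let $\varrho$ be their control distance, $B(w,r)$ the corresponding balls, and $V(w,r)=\mu(B(w,r))$.
The measure $\mu$ is doubling \cite{NSW}.
If $I$ is a word of length $|I|$ in the letters $1$ and $2$, then $X^I$ is the corresponding product of the fields.
Norms without a subscript are $L^2$ norms or operator norms on $L^2$.
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the parameters that vary.

Fix an even $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$, equal to $1$ where $1/2\le|\xi|\le2$ and vanishing unless $1/4<|\xi|<4$.
For $R>0$ and $N\ge1$, let $\cG(R,N)$ be the set of even Schwartz functions $G$ with $|G|\le1$ and $\supp\hat G\subseteq[-N/R,N/R]$.
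A \emph{bump at $(w,R)$} is a smooth function $g$, supported in $B(w,1/R)$, such that $\norm{g}\le V(w,1/R)^{-1/2}$.

\begin{theorem}\label{thm:abstract}
Let $\Delta$ be a nonnegative self-adjoint operator on $L^2(M)$, let $d\ge1$, and assume the following:
\begin{enumerate}[(i)]
\item a spectral gap: there is $R_0>0$ such that $\chi(\sqrt\Delta/R)=0$ whenever $R\le R_0$;
\item finite propagation speed: the kernel of $\cos(t\sqrt\Delta)$ is supported where $\varrho(z,w)\le|t|$;
\item kernel estimates: if $\phi\in C_c^\infty(0,\infty)$, then the kernel $k_R$ of $\phi(\Delta/R^2)$ is smooth, and for all $I$, $J$ and $L$,
\[
|X^I_zX^J_wk_R(z,w)|\lesssim R^{|I|+|J|}\,V(w,1/R)^{-1}\,(1+R\varrho(z,w))^{-L};
\]
\item an estimate on balls: if $R\ge R_0$, $N\ge1$, $G\in\cG(R,N)$ and $g$ is a bump at $(w,R)$, then
\[
\int_{B(w,2N/R)}\bigl|G(\sqrt\Delta)\,\chi(\sqrt\Delta/R)^2g\bigr|\,d\mu\lesssim N^{d/2}\log(2N).
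\]
\end{enumerate}
If $s>d/2$, then $F(\Delta)$ is of weak type $(1,1)$ and bounded on $L^p(M)$ for $1<p<\infty$, with norms at most a multiple of $\norm{F}_{(s)}$.
\end{theorem}

\begin{proof}
The argument is a variant of that in \cite{CS}.
Fix $\epsilon\in(0,s-d/2)$.
Take $G$ and $g$ as in (iv), and put $k=\chi(\sqrt\Delta/R)^2g$.
If $r\ge N/R$, then, by (ii), the values of $G(\sqrt\Delta)k$ outside $B(w,2r)$ depend only on those of $k$ outside $B(w,r)$.
By (iii), the $L^2$ norm of $G(\sqrt\Delta)k$ outside $B(w,2r)$ is therefore $\lesssim(Rr)^{-L}V(w,1/R)^{-1/2}$.
The Cauchy--Schwarz inequality on dyadic annuli and (iv) now give
\[
\int_M(1+R\varrho(\cdot,w))^\epsilon\,\bigl|G(\sqrt\Delta)\chi(\sqrt\Delta/R)^2g\bigr|\,d\mu\lesssim N^{d/2+\epsilon}\log(2N).
\]

Let $H$ be even and supported where $1/2\le|\xi|\le2$.
Write $H=\sum_{\ell\ge0}H_\ell$, with $H_\ell$ even, $\supp\hat H_\ell\subseteq[-2^\ell,2^\ell]$ and $\norm{H_\ell}_\infty\lesssim2^{-\ell s}\norm{H}_{C^s}$.
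Since $H=\sum_\ell H_\ell\chi^2$, we obtain
\[
\int_M(1+R\varrho(\cdot,w))^\epsilon\,|H(\sqrt\Delta/R)g|\,d\mu\lesssim\norm{H}_{C^s}.
\]
The kernel of $H(\sqrt\Delta/R)$ is $K_R(\cdot,w)=H(\sqrt\Delta/R)k_R(\cdot,w)$, where $k_R$ is the kernel of $\chi(\sqrt\Delta/R)$.
By (iii) and a partition of unity, each of $k_R(\cdot,w)$ and $R^{-1}X_{j,w}k_R(\cdot,w)$ is a sum $\sum c_ig_i$ of multiples of bumps at $(w_i,R)$, with $\sum|c_i|(1+R\varrho(w_i,w))^\epsilon\lesssim1$.
Hence
\[
\int_M(1+R\varrho(z,w))^\epsilon\Bigl(|K_R(z,w)|+R^{-1}\sum_j|X_{j,w}K_R(z,w)|\Bigr)\,d\mu(z)\lesssim\norm{H}_{C^s}.
\]
If $\varrho(w,w')=r$, it follows that
\[
\int_{\varrho(z,w)\ge2r}|K_R(z,w)-K_R(z,w')|\,d\mu(z)\lesssim\min\{Rr,(Rr)^{-\epsilon}\}\,\norm{H}_{C^s}.
\]

Subtracting a constant, we may suppose that $F(0)=0$.
Decompose $F(\xi^2)$ dyadically and sum the last inequality over $R\in2^{\Z}$.
The partial sums satisfy H\"ormander's integral condition uniformly, and they converge strongly to $F(\Delta)$ on $L^2(M)$.
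The Calder\'on--Zygmund theorem \cite{CW} and duality complete the proof.
\end{proof}

\section{The Kohn Laplacian on a boundary of finite type}\label{s:kohn}

We return to the boundary $M$ of a pseudoconvex domain of finite type in $\C^2$.
The bundle $T^{0,1}M$ is trivial, so we may identify $\dbarb$ with a vector field $\bar Z=X_1+iX_2$ of unit length; then $\boxb=\bar Z^*\bar Z$.
A vector field is \emph{horizontal} if it is a combination of $X_1$ and $X_2$.
Let $\theta$ be a smooth nowhere vanishing real $1$-form that annihilates $X_1$ and $X_2$.
Up to a smooth positive factor, the Levi form is $\lambda=|d\theta(X_1,X_2)|$.
By \cite{NSW},
\begin{equation}\label{eq:balls}
|z-w|\lesssim\varrho(z,w),\qquad \lambda(w)\,r^4\lesssim V(w,r)\lesssim r^4\quad(0<r\lesssim1),
\end{equation}
where $|z-w|$ is the Euclidean distance.

\begin{proposition}[\cite{Ko,NS,St}]\label{prp:known}
The operator $\Delta=\boxb$ satisfies hypotheses (i), (ii) and (iii) of Theorem~\ref{thm:abstract}.
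\end{proposition}

Hypothesis (i) is the closed range theorem of \cite{Ko}, and (ii) is proved in \cite{St}; see also \cite{CM}.
When $R\varrho(z,w)\le1$, estimate (iii) follows from the bounds of \cite{NS} for the heat kernel minus the Szeg\H{o} kernel, on factoring $e^{-\xi}$ out of $\phi(\xi)$ on both sides.
When $R\varrho(z,w)\ge1$, write $\phi(\xi)=\xi^L\phi_L(\xi)$ and apply to $\phi_L(\boxb/R^2)$ the theorem of \cite{St} that multipliers satisfying \eqref{eq:MH} for all $s$ give NIS operators of order zero.

We note two consequences.
First, if the spectral support of $u$ with respect to $\boxb$ lies in $[R^2/C,CR^2]$, then (iii) and Schur's test give
\begin{equation}\label{eq:bernstein}
\norm{X^Iu}_p\lesssim R^{|I|}\norm{u}_p\qquad(1\le p\le\infty).
\end{equation}
Second, consider the self-adjoint operator
\[
D=\begin{pmatrix}0&\bar Z^*\\ \bar Z&0\end{pmatrix}
\]
on $L^2(M;\C^2)$, whose domain contains all Lipschitz functions.
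An even function of $D$ acts on the first component as the same function of $\sqrt{\boxb}$.
Let $E_R$ be the spectral projection of $|D|$ for the interval $[R/4,4R]$.
The second components of its range are the images under $\bar Z$ of the first components.
By (iii), $E_R$ has finite rank and its range consists of smooth functions.
By \eqref{eq:bernstein} with $|I|\le2$,
\begin{equation}\label{eq:XE}
\norm{X_jE_R}\lesssim R\qquad(j=1,2).
\end{equation}

\section{Vector fields and weights}\label{s:weights}

We call a complex Lipschitz vector field $Y$ on $M$ \emph{admissible} if $[Y,X_1]$ and $[Y,X_2]$ are horizontal almost everywhere.
Our weights will be the functions $\theta(Y)$.
To control the way in which $Y$ moves the spectrum, we use the following form of Bernstein's inequality, which is proved in Section~\ref{s:operator}.

\begin{lemma}\label{lem:AP}
Let $D$ be a self-adjoint operator, $\mathcal E$ a space spanned by finitely many of its eigenvectors, and $Y$ a linear map from $\mathcal E$ to the domain of $D$.
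If $G$ is bounded and $\supp\hat G\subseteq[-S,S]$, then
\[
\norm{(G(D)Y-YG(D))|_{\mathcal E}}\le CS\,\norm{G}_\infty\,\norm{(DY-YD)|_{\mathcal E}},
\]
where $C$ is an absolute constant.
\end{lemma}

From now until the end of Section~\ref{s:plancherel}, we assume that $R\ge R_0$, $N\ge1$ and $G\in\cG(R,N)$, and we write
\[
S=N/R,\qquad \bar S=\min\{S,1\},\qquad \Phi=G(\sqrt{\boxb})\,\chi(\sqrt{\boxb}/R)^2 .
\]

\begin{proposition}\label{prp:comm}
If $Y$ is admissible, then $\norm{[Y,\Phi]h}\lesssim N\norm{h}$ for all smooth $h$.
The constant depends on $Y$ only through its Lipschitz norm.
\end{proposition}

\begin{proof}
Let $Y$ act on each component of $L^2(M;\C^2)$.
The entries of $[Y,D]$ are combinations of $X_1$, $X_2$ and the identity with bounded coefficients, so $\norm{[Y,D]E_R}\lesssim R$ by \eqref{eq:XE}.
Lemma~\ref{lem:AP} gives $\norm{[Y,G(D)]E_R}\lesssim N$.
It also gives $\norm{[Y,e^{itD}]E_R}\lesssim R|t|$.
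By Fourier inversion, $\norm{[Y,P]E_R}\lesssim1$, where $P=\chi(D/R)=E_RP$.
Now
\[
[Y,G(D)P^2]=[Y,G(D)]P^2+G(D)[Y,P]P+G(D)P[Y,P].
\]
The first two terms have norm $\lesssim N$.
The adjoint of $P[Y,P]$ is $-[Y^*,P]P$, which has norm $\lesssim1$ because $Y^*=-\bar Y-\Div\bar Y$, the field $\bar Y$ is admissible, and $\Div\bar Y$ is bounded.
\end{proof}

Where the Levi form vanishes, admissible fields are scarce.
The next result is the only place where we use the hypothesis of Theorem~\ref{thm:A}.

\begin{proposition}\label{prp:weights}
Under the hypothesis of Theorem~\ref{thm:A}, we may choose $\theta$, a smooth real field $T_0$, and admissible fields $T$ and $Y_w$ ($w\in M$) with uniformly bounded Lipschitz norms, in such a way that the functions $f_w=\theta(Y_w)$ are smooth and
\begin{enumerate}[(a)]
\item $\theta(T_0)=\theta(T)=1$;
\item $Y_w$ vanishes at $w$;
\item $T_0\Re f_w\ge1/2$ wherever $|f_w|\le1/2$.
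\end{enumerate}
\end{proposition}

\begin{proof}
For horizontal $X$, we have
\begin{equation}\label{eq:cartan}
\theta([Y,X])=-X(\theta(Y))-d\theta(Y,X).
\end{equation}
Where $\lambda\neq0$, let $T$ be the Reeb field of $\theta$.
For a smooth function $f$, let $W_f$ be the horizontal field such that $d\theta(W_f,X)=-Xf$ for all horizontal $X$.
By \eqref{eq:cartan}, $T$ and $fT+W_f$ are admissible as soon as they extend to Lipschitz fields on $M$.

Let $\gamma$ be one of the curves on which $\lambda$ vanishes, parametrized periodically by $t$ with $\theta(\dot\gamma)>0$.
The map $(x,t)\mapsto\exp(x_1X_1+x_2X_2)\gamma(t)$ gives coordinates on a tube around $\gamma$, in which $x\cdot\partial_x$ is horizontal.
Choose $\theta$ and $T_0$ so that $\theta(T_0)=1$ on $M$ and $T_0=\partial_t$ on each tube.
On the tube,
\[
\theta=dt+\theta_1\,dx_1+\theta_2\,dx_2,\qquad(\theta_1,\theta_2)=a(x,t)\,(-x_2,x_1),
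\]
with $a$ smooth.
The fields $X_j'=\partial_{x_j}-\theta_j\partial_t$ are horizontal, and
\[
\lambda':=d\theta(X_1',X_2')=2a+x\cdot\partial_xa,\qquad\text{so}\qquad a(x,t)=\int_0^1\lambda'(rx,t)\,r\,dr .
\]
By hypothesis, $|\lambda'|$ is comparable to $|x|^k$ for some $k$, which is an integer because $\lambda'$ is smooth.
Hence $\theta_j$ and $\partial_t\theta_j$ are $O(|x|^{k+1})$, and $|\nabla\lambda'|\lesssim|x|^{k-1}$.
It follows that
\begin{equation}\label{eq:divide}
|u|\lesssim|x|^{k+1}\ \text{ and }\ |\nabla u|\lesssim|x|^{k}\quad\Longrightarrow\quad u/\lambda'\ \text{is Lipschitz and vanishes on $\gamma$.}
\end{equation}
Since
\[
T=\partial_t+\frac{(\partial_t\theta_1)X_2'-(\partial_t\theta_2)X_1'}{\lambda'},\qquad
W_f=\frac{(X_1'f)X_2'-(X_2'f)X_1'}{\lambda'},
\]
the field $T$ is Lipschitz, and so is $W_f$ if $f$ depends only on $t$ near $\gamma$.

We take $Y_w=f_wT+W_{f_w}$ with $f_w=f'+i(1-\kappa)$.
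Here $f'$ and $\kappa$ are real, $\kappa=1$ near $w$, $T_0f'\ge1/2$ on $\supp\kappa$, and $f'$, $X_1f'$ and $X_2f'$ vanish at $w$.
These properties give (b) and (c), so it remains to choose $f'$ and $\kappa$ with uniform bounds.

Fix a small $\delta>0$.
Suppose first that $w=(x^0,t^0)$ lies in a tube and $|x^0|\le\delta$.
Let $\kappa=\kappa_1(x)\psi_1(t-t^0)$ and
\[
f'=\kappa_2(x)\psi_2(t-t^0)+\zeta\Bigl(\frac{x-x^0}{|x^0|}\Bigr)\sum_j\theta_j(w)(x_j-x_j^0),
\]
the second term being omitted if $x^0=0$.
The cutoffs $\kappa_1$ and $\kappa_2$ are supported in the tube, $\kappa_1=1$ where $|x|\le2\delta$, and $\kappa_2=1$ on $\supp\kappa_1$.
The functions $\psi_1$ and $\psi_2$ are smooth and periodic, $\psi_1$ is a cutoff to a short interval about $0$, and $\psi_2(t)=t$ on that interval.
The cutoff $\zeta$ equals $1$ near $0$ and is supported in the disc of radius $1/2$.
Then $\partial_tf'=1$ on $\supp\kappa$, and $X_j'f'(w)=-\theta_j(w)+\theta_j(w)=0$.
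The second term of $f'$ does not depend on $t$ and is supported where $|x|$ is comparable to $|x^0|$.
Its first and second derivatives are $O(|x^0|^{k+1})$ and $O(|x^0|^k)$.
By \eqref{eq:divide}, $W_{f_w}$ is Lipschitz uniformly in $w$, and it vanishes at $w$.

All other points $w$ stay at a fixed distance from the curves.
For these, take $f'$ and $\kappa$ supported in a small Euclidean ball of fixed radius about $w$, with $f'(w)=0$, $df'(w)=\theta_w$, and uniformly bounded derivatives.
\end{proof}

Let $e^{tT_0}$ denote the flow of $T_0$, and put $\nu=R^2V(w,1/R)$.

\begin{corollary}\label{cor:weights}
The following estimates hold uniformly in $w$ and $\varepsilon>0$:
\begin{enumerate}[(i)]
\item $|f_w|\lesssim\nu$ on $B(w,1/R)$;
\item the set of $t$ in a fixed bounded interval for which $|f_w(e^{tT_0}z)|\le\varepsilon$ has measure $\lesssim\varepsilon$, for all $z\in M$;
\item $\displaystyle\int_{B(w,2S)}(1+|f_w|/\varepsilon)^{-2}\,d\mu\lesssim\bar S^2\varepsilon$.
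\end{enumerate}
\end{corollary}

\begin{proof}
On $B(w,1/R)$ we have $|W_{f_w}|\lesssim1/R$ by (b), and $\lambda\lesssim R^2\nu$ by \eqref{eq:balls} and doubling.
Hence $|X_jf_w|\lesssim R\nu$ there, and (i) follows by integration along horizontal curves from $w$.

For (ii) we may assume that $\varepsilon\le1/4$.
As $f_w$ is uniformly Lipschitz, only boundedly many of the intervals that make up $\{t:|f_w(e^{tT_0}z)|<1/2\}$ contain a point where $|f_w|\le1/4$.
On each of them, $\Re f_w$ increases at rate at least $1/2$, by (c).

Finally, $B(w,2S)$ lies in a Euclidean ball of radius $\lesssim\bar S$.
So (iii) follows from (ii) and Fubini's theorem in finitely many flow boxes for $T_0$.
\end{proof}

\section{Weighted estimates of Plancherel type}\label{s:plancherel}

We can now show that multiplication by the weight $f_w$ absorbs one transversal derivative.

\begin{proposition}\label{prp:plancherel}
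For all $w\in M$ and all smooth $h$,
\[
\norm{f_w\,\Phi T_0h}_{L^2(B(w,2S))}\lesssim N\norm{h}+\norm{f_wT_0h}+R\,\bigl\lVert\,|\cdot-w|\,h\bigr\rVert .
\]
\end{proposition}

\begin{proof}
Write $f=f_w$, $Y=Y_w=fT_0+W$ and $T=T_0+W'$.
The fields $W$ and $W'$ are horizontal and uniformly Lipschitz, and $|f(z)|+|W(z)|\lesssim|z-w|$.
Since $fT=Y-W+fW'$,
\begin{align*}
f\Phi T_0h&=fT\Phi h-f[T,\Phi]h-f\Phi W'h\\
&=\Phi(fT_0h)+\Phi Wh+[Y,\Phi]h-f[T,\Phi]h-(W-fW')\Phi h-f\Phi W'h .
\end{align*}
The first term in the last line has norm at most $\norm{fT_0h}$.
The two commutator terms have norm $\lesssim N\norm{h}$, by Proposition~\ref{prp:comm}.
By \eqref{eq:XE} and duality, $\norm{X_j\Phi}+\norm{\Phi X_j}\lesssim R$.
If $W=\sum a_jX_j$, then $Wh=\sum X_j(a_jh)-\sum(X_ja_j)h$, so
\[
\norm{\Phi Wh}\lesssim R\,\bigl\lVert\,|\cdot-w|\,h\bigr\rVert+\norm{h}.
\]
In the same way, $\norm{\Phi W'h}\lesssim R\norm{h}$.
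As $|f|+|W|\lesssim S$ on $B(w,2S)$, the last two terms have norm $\lesssim SR\norm{h}=N\norm{h}$ on that ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The lower bound for $\varsigma(\boxb)$ is in \eqref{eq:known}.
By Proposition~\ref{prp:known}, it suffices to verify hypothesis (iv) of Theorem~\ref{thm:abstract} with $d=3$.
Let $g$ be a bump at $(w,R)$, so that $\norm{g}\le R\nu^{-1/2}$, and put $B=B(w,2S)$.

Define the averages $\cA_\delta g=\delta^{-1}\int_0^\delta g\circ e^{tT_0}\,dt$ for $0<\delta\lesssim1$.
By Corollary~\ref{cor:weights}(i) and (ii), an orbit segment of bounded length spends time $\lesssim\nu$ in $\supp g$.
The Cauchy--Schwarz inequality gives $(\cA_\delta|g|)^2\lesssim(\nu/\delta)\,\cA_\delta|g|^2$, whence
\begin{equation}\label{eq:average}
\bigl\lVert\cA_\delta|g|\bigr\rVert\lesssim R\,\delta^{-1/2}.
\end{equation}

Let $\delta_j=2^j\nu$, and let $J$ be the least nonnegative integer such that $\delta_J\ge V(w,\bar S)/\bar S^2$.
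By doubling, $J\lesssim\log(2N)$, and by \eqref{eq:balls}, $\delta_J\lesssim\bar S^2\le S$.
We decompose
\begin{equation}\label{eq:decomp}
g=(g-\cA_{\delta_0}g)+\sum_{0\le j<J}(\cA_{\delta_j}g-\cA_{2\delta_j}g)+\cA_{\delta_J}g .
\end{equation}
For the last term, \eqref{eq:average} gives
\[
\norm{\Phi\cA_{\delta_J}g}_{L^1(B)}\lesssim V(w,\bar S)^{1/2}R\,\delta_J^{-1/2}\le R\bar S\le N .
\]

Integration by parts shows that $g-\cA_\delta g=-T_0\int_0^\delta(1-t/\delta)\,g\circ e^{tT_0}\,dt$.
Hence each of the other $J+1$ terms in \eqref{eq:decomp} has the form $T_0h$, where $|h|\le2\delta\,\cA_{2\delta}|g|$ for some $\delta\in[\nu,\delta_J]$.
By \eqref{eq:average},
\[
\norm{h}\lesssim R\,\delta^{1/2},\qquad\norm{T_0h}\lesssim R\,\delta^{-1/2}.
\]
Every point $z$ of $\supp h$ reaches $B(w,1/R)$ under the flow within time $2\delta$.
Therefore $|f_w(z)|\lesssim\nu+\delta\lesssim\delta$ and $R|z-w|\lesssim1+R\delta\lesssim N$.
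Proposition~\ref{prp:plancherel} now yields the weighted estimate
\[
\Bigl\lVert\Bigl(1+\frac{|f_w|}{N\delta}\Bigr)\Phi T_0h\Bigr\rVert_{L^2(B)}\lesssim R\,\delta^{-1/2}.
\]
By the Cauchy--Schwarz inequality and Corollary~\ref{cor:weights}(iii),
\[
\norm{\Phi T_0h}_{L^1(B)}\lesssim(\bar S^2N\delta)^{1/2}\,R\,\delta^{-1/2}\le N^{3/2}.
\]
Summing over \eqref{eq:decomp}, we get $\norm{\Phi g}_{L^1(B)}\lesssim N^{3/2}\log(2N)$, as required.
\end{proof}

\section{A worm domain of finite type}\label{s:worm}

In this section $M=\partial\Omega_m$ and $\Gamma=\{|z_1|=1,\ z_2=0\}$.
Among smooth functions of $(x,v)$ on a small neighbourhood of the origin in $\R^2$, let $\cI$ be the ideal generated by $v$ and $x^{m-1}$, and $\cJ$ the ideal generated by $v$ and $x^{m-2}$.
Thus $\cI\subseteq\cJ$ and $\partial_x\cI\subseteq\cJ$.
Put
\[
a(x)=\frac m2\,x^{m-1}+\frac{x^{m+1}}{2(m+1)} .
\]

\begin{lemma}\label{lem:worm}
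The domain $\Omega_m$ is bounded and pseudoconvex, and $M$ is real-analytic.
The Levi form vanishes exactly on $\Gamma$, where the type is $m$.
Near $\Gamma$ there are coordinates $(x,y,v)$, with $z_1=e^{x+iy}$ and $\Gamma=\{x=v=0\}$, in which rotations of $z_1$ are translations of $y$ and $T^{0,1}M$ is spanned by
\[
\bar L=\partial_x+i\partial_y+k(x,v)\,\partial_v,\qquad k-i(a(x)-v)\in\cI^2 .
\]
\end{lemma}

\begin{proof}
The defining function is $\rho=|e^{-ix}z_2-1|^2+x^m-1$, whose gradient does not vanish on $M$.
With $\zeta=x+iy$ and $\zeta'=e^{-i\zeta/2}z_2$ as local holomorphic coordinates,
\[
e^y\rho=|\zeta'|^2-2\Re(e^{-i\zeta/2}\zeta')+e^yx^m .
\]
The Laplacian of $e^yx^m$ is $e^y(m(m-1)x^{m-2}+x^m)$.
So $e^y\rho$ is plurisubharmonic, and strictly so where $x\ne0$.
Where $x=0$, the null direction of its complex Hessian is $\partial_\zeta$, which is tangent to $M$ if and only if $z_2=0$.

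Near $\Gamma$, write $z_2=e^{ix}(q+iv')$, with $q=1-\sqrt{1-v'^2-x^m}$, and set $v=v'+x^{m+1}/(2m+2)$.
Note that $v'$ and $x^{m-1}$ also generate $\cI$.
In the coordinates $(x,y,v')$, the field $\partial_x+i\partial_y+c\,\partial_{v'}$ annihilates $z_1$, and it annihilates $z_2$ when
\[
c=\frac{v'-iq-\partial_xq}{i+\partial_{v'}q}\equiv-\frac{x^m}{2}+i\Bigl(\frac m2x^{m-1}-v'\Bigr)\pmod{\cI^2}.
\]
Passing from $v'$ to $v$ gives the stated form of $\bar L$.
If $x$, $y$ and $v$ are given weights $1$, $1$ and $m$, then the leading part of $\bar L$ is $\partial_x+i\partial_y+i\frac m2x^{m-1}\partial_v$.
Hence the type on $\Gamma$ is $m$.
\end{proof}

From now on all functions on $M$ are rotation invariant; this class is preserved by $\boxb$.
Near $\Gamma$ we have $d\mu=\omega_1\,dx\,dy\,dv$, and we identify $u$ with the function $\omega_1^{1/2}u$ of $(x,v)$.
Then
\[
\boxb=Z^\dagger\omega Z,\qquad Z=\partial_x+k\,\partial_v+b,
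\]
where $\dagger$ is the formal adjoint for $dx\,dv$, and $\omega>0$ and $b$ are smooth functions of $(x,v)$.
We compare $\boxb$ with the model operator
\[
\Box_0=Z_0^\dagger\,\omega_0Z_0,\qquad Z_0=\partial_x+k_0\,\partial_v+b_0,
\]
where $k_0=i(a(x)-v)$, $\omega_0=\omega(x,0)$ and $b_0=b(x,0)$.
The model is defined for small $x$ and all real $v$.

Let $L_1=\partial_x+(\Re k)\partial_v$ and $L_2=(\Im k)\partial_v$.
We say that a differential operator has \emph{cost $n$} if it is a sum of products of at most $n$ of these two fields, with smooth coefficients.
Costs add under composition.
If $u$ is as in \eqref{eq:bernstein} and $P$ has cost $n$ and compactly supported coefficients, then $\norm{Pu}_p\lesssim R^n\norm{u}_p$.

\begin{lemma}\label{lem:cost}
On a small neighbourhood of the origin, the following hold.
\begin{enumerate}[(i)]
\item If $c\in\cJ^j$, then $c\,\partial_v^j\partial_x^i$ has cost $2(i+j)$. The field $\partial_v$ has cost $m$.
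\item If $\kappa$ is a cutoff equal to $1$ near the origin, then $\partial_v(\kappa\boxb-\Box_0\kappa)$ has cost $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $L_2$ and $[L_1,L_2]$ are multiples of $\partial_v$.
Their coefficients are congruent to $-v$ and $\frac12m(m-1)x^{m-2}$ modulo $x\cJ+v\cJ$, so they generate $\cJ$ near the origin.
Hence $c\,\partial_v$ has cost $2$ for all $c\in\cJ$, and so has $\partial_x=L_1-(\Re k)\partial_v$.
The first claim in (i) follows by induction on $j$, since $\partial_v\cJ^j\subseteq\cJ^{j-1}$.
The second holds because $(\operatorname{ad}L_1)^{m-1}L_2$ is a nonvanishing multiple of $\partial_v$.

Next, with subscripts $x$ and $v$ denoting derivatives,
\begin{align*}
-Z^\dagger\omega Z={}&\omega\,\partial_x^2+\omega(k+\bar k)\,\partial_v\partial_x+\omega|k|^2\partial_v^2+\bigl(\omega_x+(\omega\bar k)_v+\omega(b-\bar b)\bigr)\partial_x\\
&+\bigl((\omega k)_x+(\omega|k|^2)_v+\omega(\bar kb-k\bar b)\bigr)\partial_v+(\omega b)_x+(\omega\bar kb)_v-\omega|b|^2,
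\end{align*}
and likewise for $\Box_0$.
Now $k,k_0\in\cI$ and $k-k_0\in\cI^2$, while $\omega-\omega_0$, $b-b_0$ and their $x$-derivatives are multiples of $v$.
Comparing coefficients, we see that
\[
\boxb-\Box_0=\sum_{i+j\le2}c_{ij}\,\partial_v^j\partial_x^i,\qquad c_{ij}\in\cJ^{j+1}.
\]
The commutator $[\kappa,\Box_0]$ has the same form, since its coefficients vanish near the origin, which is the only common zero of $\cJ$.
So (ii) follows from (i).
\end{proof}

Suppose that the Fourier transform of $U(x,v)$ in $v$ is supported in the half-line $\sigma>0$.
We put $\sigma=e^\tau$ and identify $U$ with the function $(\sigma/2\pi)^{1/2}\int e^{-iv\sigma}U(x,v)\,dv$ of $(x,\tau)$.
This identification is an isometry onto $L^2(dx\,d\tau)$, under which $-i\partial_v$ becomes $e^\tau$ and $-iv\partial_v-i/2$ becomes $i\partial_\tau$.
Thus
\[
Z_0=\partial_x+\Pi+b_0+i/2,\qquad\Pi=i\partial_\tau-a(x)e^\tau,\qquad[\Pi,\partial_x]=a'(x)e^\tau\ge0 .
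\]
Define the energy density
\[
e(U)=|\partial_xU|^2+|\Pi U|^2+a'(x)e^\tau|U|^2 .
\]
For $U\in C_c^\infty$ we have $\int e(U)=\norm{(\partial_x+\Pi)U}^2$, so that
\begin{equation}\label{eq:energy}
\int e(U)+\norm{U}^2\quad\text{is comparable to}\quad\langle\Box_0U,U\rangle+\norm{U}^2 .
\end{equation}
Since $a'(x)\gtrsim x^{m-2}$, rescaling $x$ shows also that
\begin{equation}\label{eq:oscillator}
\int e(U)\gtrsim\int e^{2\tau/m}|U|^2 .
\end{equation}

For $0<\epsilon<1$, set $\beta=e^{-\epsilon\tau}$ and $\alpha=a/a'$; the latter is smooth and equal to $x/(m-1)+O(x^3)$.
Define
\[
Y=\beta\bigl((1-\epsilon)\alpha\,\partial_x-\partial_\tau\bigr),\qquad A=Y+\tfrac12\Div Y .
\]
The operator $A$ is skew-symmetric.
The field $Y$ preserves the form $a(x)e^\tau d\tau$, and so plays the part of an admissible field for the model.

\begin{lemma}\label{lem:virial}
Given $\epsilon$, there are positive constants $\delta$, $c$ and $C$ such that
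\[
\Re\langle\Box_0U,AU\rangle\ge c\int\beta\,e(U)-C\int\beta\,|U|^2
\]
for all $U\in C_c^\infty$ supported where $|x|\le\delta$.
\end{lemma}

\begin{proof}
As $A$ is skew-symmetric,
\[
\Re\langle\Box_0U,AU\rangle=\Re\langle\omega_0Z_0U,[Z_0,A]U\rangle-\frac12\int(Y\omega_0)\,|Z_0U|^2 .
\]
Using $[\partial_\tau,Y]=-\epsilon Y$ and $Y(ae^\tau)=-\epsilon\beta ae^\tau$, we find that
\[
[\partial_x,Y]=(1-\epsilon)\beta\alpha'\partial_x,\qquad[\Pi,Y]=\epsilon\beta\,\Pi-i\epsilon(1-\epsilon)\beta\alpha\,\partial_x .
\]
Put $c_1=(1-\epsilon)/(m-1)$.
Where $|x|\le\delta$, we have $\omega_0=\omega_0(0)+O(\delta)$, $Y\omega_0=O(\delta)\beta$ and
\[
[Z_0,A]=\beta\bigl(c_1\partial_x+\epsilon\Pi+O(\delta)\partial_x+O(1)\bigr).
\]
The main term is therefore $\omega_0(0)$ times
\begin{multline*}
\Re\int\beta\,(\partial_xU+\Pi U)\overline{(c_1\partial_xU+\epsilon\Pi U)}\\
=\int\beta\Bigl(c_1|\partial_xU|^2+\epsilon|\Pi U|^2+\frac{c_1+\epsilon}{2}\,a'e^\tau|U|^2\Bigr)+O\Bigl(\int\beta\,|\partial_xU|\,|U|\Bigr),
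\end{multline*}
by integration by parts.
All the other terms are bounded by multiples of the integral of $\beta\,(\delta e(U)+e(U)^{1/2}|U|+|U|^2)$.
The lemma follows when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By duality we may assume that $p<2$.
The hypothesis on $s$ forces $m\ge12$.
Suppose that $F(\boxb)$ is bounded on $L^p(M)$ whenever \eqref{eq:MH} holds.
By the closed graph theorem,
\begin{equation}\label{eq:assume}
\norm{F(\boxb)}_{L^p\to L^p}\lesssim\norm{F}_{(s)} .
\end{equation}
Choose $\gamma\in(0,1)$ so small that
\begin{equation}\label{eq:gamma}
(m+1)\Bigl(\frac1p-\frac12\Bigr)\ge6+2s+\frac{(s+3)\gamma}{2}.
\end{equation}
Take $\epsilon=\gamma/(4m+12)$, and let $\delta$ be as in Lemma~\ref{lem:virial}.
Fix a cutoff $\kappa$ as in Lemma~\ref{lem:cost}, supported where $|x|\le\delta$.
In what follows $R$ is large, $\cN=R^{(m+1)/2}$, and $0\le t\le R^{\gamma/2}$.

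\emph{Step 1: the initial data.}
Fix a nonzero $\varphi\in C_c^\infty(\R^2)$, and let
\[
g_0(x,v)=R^{m+1}\varphi(Rx,R^mv),\qquad g=R^{-2}\boxb g_0 .
\]
In the variables $(Rx,R^mv)$, the coefficients of $R^{-1}Z$ converge smoothly to those of $Z_\infty=\partial_x+i\frac m2x^{m-1}\partial_v$.
Hence $g=R^{m+1}\varphi_R(Rx,R^mv)$, where $\varphi_R\to\omega(0)Z_\infty^\dagger Z_\infty\varphi$ in $C_c^\infty$.
It follows that
\[
\norm{g}_p\lesssim R^{(m+1)(1-1/p)},\qquad\norm{g_0}+\norm{g}+R^{-2}\norm{\boxb g}\lesssim\cN .
\]
The limit of $\varphi_R$ is not zero, because $Z_\infty$ is injective on $C_c^\infty$, as one sees by taking the Fourier transform in $v$.
The Fourier transform of this limit is analytic in $\sigma$, so it does not vanish identically for $1\le\sigma\le2$.
Thus the part of $g$ with $R^m\le\sigma\le2R^m$ has norm $\gtrsim\cN$.

Let $\phi\in C_c^\infty(0,\infty)$ satisfy $0\le\phi\le1$ and $\phi=1$ on $[1/K,K]$.
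By the spectral theorem,
\[
\norm{g-\phi(\boxb/R^2)g}\le K^{-1}\bigl(\norm{g_0}+R^{-2}\norm{\boxb g}\bigr)\lesssim\cN/K .
\]
Fix $K$ large, and put $u(t)=e^{-it\boxb}\phi(\boxb/R^2)g$.
Then $\norm{u(t)}\lesssim\cN$, and the part of $\kappa u(0)$ with $R^m\le\sigma\le2R^m$ has norm $\gtrsim\cN$.
The multiplier $F(\xi)=e^{-it\xi}\phi(\xi/R^2)$ satisfies $\norm{F}_{(s)}\lesssim(1+R^2t)^s$.
So \eqref{eq:assume} and \eqref{eq:gamma} give
\begin{equation}\label{eq:L1}
\norm{u(t)}_1\lesssim\norm{u(t)}_p\lesssim R^{(2+\gamma/2)s}\norm{g}_p\lesssim R^{-6-3\gamma/2}\,\cN .
\end{equation}

\emph{Step 2: passage to the model.}
Let $\sigma_0=R^{6+\gamma}$ and $\sigma_1=R^{m+3}$.
Take a smooth function $\psi$ of $\tau$, with $0\le\psi\le1$ and derivatives bounded uniformly in $R$, that equals $1$ where $2\sigma_0\le e^\tau\le\sigma_1$ and vanishes unless $\sigma_0\le e^\tau\le2\sigma_1$.
We regard $\psi$ as a Fourier multiplier in $v$ that annihilates negative frequencies, and set $U=\psi\,\kappa u$.
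This is a smooth compactly supported function of $(x,\tau)$, and
\[
i\partial_tU=\Box_0U+r,\qquad r=\psi(\kappa\boxb-\Box_0\kappa)u+[\psi,\Box_0]\kappa u .
\]
We claim that
\begin{equation}\label{eq:r}
\norm{r}\lesssim R^{-\gamma}\cN .
\end{equation}
By Lemma~\ref{lem:cost}(ii), the first term of $r$ has norm $\lesssim\sigma_0^{-1}R^6\cN=R^{-\gamma}\cN$.
Since $[Z_0,\psi]=[Z_0^\dagger,\psi]=i\psi'$, the second term is
\[
-i\psi'\,(\omega_0Z_0+Z_0^\dagger\omega_0)\kappa u+\psi''\omega_0\,\kappa u .
\]
So we must estimate the parts of $h=P\kappa u$ with $\sigma_j\le\sigma\le2\sigma_j$ ($j=0,1$), where $P$ has cost $2$.
The part with $j=1$ has norm at most $\sigma_1^{-1}\norm{\partial_vh}\lesssim R^{-1}\cN$.
The square of the norm of the part with $j=0$ is at most
\[
\sigma_0\int\Bigl(\int|h|\,dv\Bigr)^2dx\le\sigma_0\norm{h}_1\norm{\partial_xh}_1\lesssim\sigma_0R^{2}R^{4}\norm{u}_1^2\lesssim R^{-2\gamma}\cN^2,
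\]
by \eqref{eq:L1}.
This proves \eqref{eq:r}.

\emph{Step 3: the energy stays large.}
We have $\norm{\Box_0U}\le\norm{\psi\kappa\boxb u}+\norm{r}\lesssim R^2\cN$.
Hence
\[
\Bigl|\frac{d}{dt}\langle\Box_0U,U\rangle\Bigr|\le2\norm{\Box_0U}\,\norm{r}\lesssim R^{2-\gamma}\cN^2,
\]
and $\langle\Box_0U,U\rangle$ changes by $O(R^{2-\gamma/2}\cN^2)$ over the whole time interval.
By Step 1 and \eqref{eq:oscillator}, $\int e(U(0))\gtrsim R^2\cN^2$.
As $\norm{U}\lesssim\cN$, it follows from \eqref{eq:energy} that
\begin{equation}\label{eq:large}
\int e(U(t))\gtrsim R^2\cN^2\qquad(0\le t\le R^{\gamma/2}).
\end{equation}

\emph{Step 4: the contradiction.}
On the support of $U$ we have $R^{-\gamma/4}\lesssim\beta\le1$.
Both $\partial_x$ and $v\partial_v$ have cost $2$, so
\[
\norm{AU}\lesssim\norm{\partial_xU}+\norm{\partial_\tau U}+\norm{U}\lesssim R^2\cN .
\]
Thus the quantity $m_A(t)=\Im\langle AU,U\rangle$ is $O(R^2\cN^2)$ on the whole time interval.
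On the other hand, Lemma~\ref{lem:virial}, \eqref{eq:r} and \eqref{eq:large} give
\[
m_A'(t)=2\Re\langle\Box_0U+r,AU\rangle\ge\bigl(cR^{2-\gamma/4}-C-CR^{2-\gamma}\bigr)\cN^2 .
\]
Integrating, we get $m_A(R^{\gamma/2})-m_A(0)\gtrsim R^{2+\gamma/4}\cN^2$, which is impossible for large $R$.
So \eqref{eq:assume} is false.
The bound for $\varsigma(\boxb)$ follows on letting $p$ tend to $1$.
\end{proof}

\section{Some operator theory}\label{s:operator}

It remains to prove Lemma~\ref{lem:AP}.
The inequality and the sampling argument below are known; see the survey of Aleksandrov and Peller \cite{AP}.
We restate the lemma and include the short proof, because here $D$ is unbounded and $Y$ is defined only on a subspace.

\begin{lemma*}
Let $D$ be a self-adjoint operator, $\mathcal E$ a space spanned by finitely many of its eigenvectors, and $Y$ a linear map from $\mathcal E$ to the domain of $D$.
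If $G$ is bounded and $\supp\hat G\subseteq[-S,S]$, then
\[
\norm{(G(D)Y-YG(D))|_{\mathcal E}}\le CS\,\norm{G}_\infty\,\norm{(DY-YD)|_{\mathcal E}},
\]
where $C$ is an absolute constant.
\end{lemma*}

\begin{proof}
By scaling, we may take $S=1$ and $\norm{G}_\infty=1$.
Let $G[\xi,\xi']=(G(\xi)-G(\xi'))/(\xi-\xi')$.
The classical inequality of Bernstein gives $|G[\xi,\xi']|\le\min\{1,2/|\xi-\xi'|\}$.
For fixed $\xi$, the function $G[\xi,\cdot\,]$ is square integrable and entire of exponential type at most $1$.
By the sampling theorem,
\[
G[\xi,\xi']=\sum_{n\in\Z}a_n(\xi)\,b_n(\xi'),\qquad a_n(\xi)=G[\xi,\pi n],\quad b_n(\xi')=\sinc(\xi'-\pi n),
\]
where $\sinc\xi=\xi^{-1}\sin\xi$.
Moreover $\sum|a_n|^2\le C^2$ and $\sum|b_n|^2=1$.

Put $K=DY-YD$ on $\mathcal E$.
If $u\in\mathcal E$ and $Du=\xi'u$, then
\[
(G(D)Y-YG(D))u=G[D,\xi']\,(D-\xi')Yu=\sum_na_n(D)\,K\,b_n(D)u .
\]
By linearity, the first and last expressions agree for all $u\in\mathcal E$.
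For any vector $u'$, the Cauchy--Schwarz inequality and the spectral theorem then give
\begin{align*}
|\langle(G(D)Y-YG(D))u,u'\rangle|&\le\norm{K}\Bigl(\sum_n\norm{b_n(D)u}^2\Bigr)^{1/2}\Bigl(\sum_n\norm{a_n(D)^*u'}^2\Bigr)^{1/2}\\
&\le C\norm{K}\,\norm{u}\,\norm{u'}.\qedhere
\end{align*}
\end{proof}

\end{document}
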